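\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rep}{rep}
\newcommand{\F}{\mathbf F}
\newcommand{\Q}{\mathbf Q}
\newcommand{\qed}{\hfill$\blacksquare$}

\begin{document}
\title{Orbit closed groups that are not symmetry groups of two-valued Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a finite set $\Omega$, a $k$-valued Boolean function is a coloring $f:2^\Omega\to\{1,\dots,k\}$, and its symmetry group consists of the permutations of $\Omega$ that preserve $f$. A permutation group arising in this way is called $k$-representable, and a group is orbit closed if it is $k$-representable for some $k$. Clote and Kranakis stated in 1991 that every orbit closed group is $2$-representable. Kisielewicz observed in 1998 that the Klein four-group is a counterexample, and it has been an open problem whether any other exists. In this paper, we show that there are infinitely many. For every $n$ divisible by $4$, some transitive group of degree $n$ is $3$-representable but not $2$-representable. Counting intransitive groups as well, there are $2^{\Theta(n^2)}$ conjugacy classes of counterexamples of degree $n$. In the opposite direction, we prove that an orbit closed group whose transitive constituents embed in iterated wreath products of $S_d$ is $(10d+4)$-representable, whatever its degree.
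\end{abstract}

\section{Introduction}
Let $\Omega$ be a set with $n$ elements. We identify $\{0,1\}^\Omega$ with the power set $2^\Omega$, so that a $k$-valued Boolean function of $n$ variables is a coloring $f:2^\Omega\to\{1,\dots,k\}$. Its \textit{symmetry group} is
$$S(f)=\{g\in\Sym(\Omega): f(gA)=f(A)\text{ for all }A\subset\Omega\}.$$
The question of which permutation groups have this form was studied by Clote and Kranakis in [3]. For $k=2$, these groups are the automorphism groups of hypergraphs on $\Omega$, which Dalla Volta and Siemons call \textit{relation groups} in [4].

\textbf{Definition.} A group $G\le\Sym(\Omega)$ is \textit{$k$-representable} if $G=S(f)$ for some $f:2^\Omega\to\{1,\dots,k\}$. It is \textit{orbit closed} if it is $k$-representable for some $k$, and we then write $\rep(G)$ for the least such $k$.

Equivalently, $G$ is orbit closed if it contains every permutation that maps each $G$-orbit on $2^\Omega$ to itself. One of the main statements of [3] was that $\rep(G)\le 2$ for every orbit closed $G$. Kisielewicz found a gap in the proof, together with a counterexample.

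\textbf{Theorem} [10]. \textit{The Klein four-group, acting regularly on four points, is $3$-representable but not $2$-representable.}

This leads to the following problem, which is discussed in [10], [6], [8] and [7].

\textbf{Problem.} Is the Klein four-group the only orbit closed group that is not $2$-representable?

No second example occurs among abelian groups [6], and representability has been studied in detail for primitive groups [4] and simple groups [7]. A family of wreath products was proposed in [4] as a source of further examples, but that argument was later found to be incorrect (see [7]). To our knowledge, the Klein four-group has remained the only known example.

In the first half of this paper, we answer the problem in the negative. Let $\F_4$ be the field with four elements, and write $[m]=\{1,\dots,m\}$.

\textbf{Definition.} For $K\le S_m$, let $G(K)$ be the group of all permutations of $[m]\times\F_4$ of the form
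$$(i,u)\mapsto(\kappa(i),\ \lambda_i u+\mu_i),\qquad \kappa\in K,\quad \lambda_i,\mu_i\in\F_4,\quad \lambda_1\lambda_2\cdots\lambda_m=1.$$

\textbf{Theorem 1.} \textit{For every $K\le S_m$, the group $G(K)$ is not $2$-representable. If $K$ is $3$-representable, then so is $G(K)$, and hence $\rep(G(K))=3$.}

The case $m=1$ is the Klein four-group. The smallest new example has degree $8$ and order $48$. After relabelling the points, it is generated by
$$(1\,2)(3\,4),\quad (5\,6)(7\,8),\quad (2\,3\,4)(6\,7\,8).$$

The proof has a parallel in Lombardi's work [12] on extending precolorings. There, precolorings with no distinguishing extension are built by providing each possible extension with a symmetry of its own, chosen so that it does no harm on the rest of the space. The simplest instance is [12, Example 4.1.2], where the points to be colored form an equilateral triangle together with its axis. Any $2$-coloring repeats a color on the triangle, and the reflection exchanging the two vertices concerned fixes the whole axis. The same configuration appears inside the set of orbits of a permutation group on $2^\Omega$.

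\textbf{Proposition.} \textit{The group $G=G(K)$ is normal in a permutation group $\Gamma$ with $\Gamma/G\cong S_3$, and there is a set $W$ of three $G$-orbits on $2^\Omega$ with the following properties.}\\
$i)$ \textit{$\Gamma$ induces all six permutations of $W$.}\\
$ii)$ \textit{$\Gamma$ maps every $G$-orbit outside $W$ to itself.}

Because $K$ can be chosen almost freely, the counterexamples are plentiful.

\textbf{Theorem 2.} \textit{Call $G$ exceptional if $\rep(G)=3$.}\\
$i)$ \textit{For every $n$ divisible by $4$, there is a transitive exceptional group of degree $n$.}\\
$ii)$ \textit{Every finite group is a quotient of an exceptional group.}\\
$iii)$ \textit{For $n$ divisible by $4$, there are at least $2^{n^2/256-O(n\log n)}$ conjugacy classes of exceptional subgroups of $S_n$.}

Pyber [13] proved that $S_n$ has only $2^{O(n^2)}$ subgroups, so $iii)$ is best possible up to the constant in the exponent.

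In the second half of the paper, we ask how large $\rep(G)$ can be. We do not decide whether it is bounded by an absolute constant. We do show that it is bounded in terms of a parameter which can stay small while the degree grows.

\textbf{Definition.} A permutation group $G$ has \textit{width at most $d$} if every orbit $\Lambda$ of $G$ carries a chain of $G$-invariant partitions, running from $\{\Lambda\}$ to the partition into singletons, in which each part is the union of at most $d$ parts of the next partition.

For example, every $2$-group has width at most $2$, and $G(K)$ has width at most $4$ whenever $K$ does.

\textbf{Theorem 3.} \textit{Let $d\ge2$. If $G$ is orbit closed and has width at most $d$, then $\rep(G)\le 10d+4$.}

The proof compares the stabilizers of sets that differ in a single point, in the spirit of the positive results of [12]. We close with some open questions.

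\section{Theorem 1: A triangle of orbits}
\subsection{Preliminaries}
Throughout this section, $K\le S_m$, $G=G(K)$ and $\Omega=[m]\times\F_4$. The sets $\Delta_i=\{i\}\times\F_4$ are called \textit{blocks}. For $A\subset\Omega$, we put $A_i=\{u\in\F_4:(i,u)\in A\}$. We use the standard description of $S_4$ as a semilinear group.

\textbf{Fact.} Every permutation of $\F_4$ is uniquely of the form $u\mapsto\lambda u^\varepsilon+\mu$, with $\lambda\in\F_4^*$, $\mu\in\F_4$ and $\varepsilon\in\{1,2\}$. The odd permutations are those with $\varepsilon=2$, and the $3$-cycles are those with $\varepsilon=1$ and $\lambda\ne1$.

Let $\Gamma$ be the group of all permutations of $\Omega$ of the form
$$\gamma:(i,u)\mapsto(\kappa(i),\ \lambda_i u^\varepsilon+\mu_i),\qquad \kappa\in K,\quad\lambda_i\in\F_4^*,\quad\mu_i\in\F_4,\quad\varepsilon\in\{1,2\}.$$
Here the $\lambda_i$ are unrestricted, but the exponent $\varepsilon$ is the same in every block.

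Call $A\subset\Omega$ \textit{balanced} if $|A_i|=2$ for all $i$. For such a set, let $d_i(A)\in\F_4^*$ be the sum of the two elements of $A_i$, and define
$$\pi(A)=d_1(A)\,d_2(A)\cdots d_m(A)\in\F_4^*.$$
This invariant depends on all of the blocks at once, much like the parity in the graphs of Cai, F\"urer and Immerman [1]. It takes each of the three values in $\F_4^*$.

Since $u\mapsto u^2$ is additive, the element $\gamma$ above satisfies $d_{\kappa(i)}(\gamma A)=\lambda_i\,d_i(A)^\varepsilon$. Therefore
\begin{equation}
\pi(\gamma A)=\lambda_1\cdots\lambda_m\,\pi(A)^\varepsilon. \tag{1}
\end{equation}
In particular, $\Gamma$ permutes the three fibers of $\pi$. This gives a homomorphism $\rho:\Gamma\to\Sym(\F_4^*)$, where $\rho(\gamma)$ is the map $z\mapsto\lambda_1\cdots\lambda_m z^\varepsilon$.

\textbf{Observation.} The homomorphism $\rho$ is onto, and its kernel is $G$.

Indeed, the six maps $z\mapsto\lambda z^\varepsilon$ are the six permutations of $\F_4^*$. Those with $\varepsilon=2$ are the transpositions, and the identity is the one with $\lambda=1$ and $\varepsilon=1$.

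\subsection{Two values do not suffice}
We first deduce the Proposition and the first assertion of Theorem 1 from two lemmas, whose proofs follow.

\textbf{Proof of the Proposition.} By the Observation, $G$ is normal in $\Gamma$ and $\Gamma/G\cong S_3$. Let $W$ consist of the three fibers of $\pi$. These are $G$-orbits by Lemma 2.2.2, and $i)$ holds because $\rho$ is onto. Every other $G$-orbit consists of sets that are not balanced, so $ii)$ is Lemma 2.2.3. \qed

\textbf{Theorem 2.2.1.} \textit{If $f:2^\Omega\to\{1,2\}$ is preserved by $G$, then it is preserved by an element of $\Gamma-G$. In particular, $G$ is not $2$-representable.}

\textbf{Proof.} The function $f$ is constant on each $G$-orbit, so two of the three orbits in $W$ have the same color. By $i)$, some $\gamma\in\Gamma$ exchanges these two and fixes the third. By $ii)$, this $\gamma$ fixes all of the remaining orbits. Hence $\gamma\in S(f)$. Since $\gamma$ moves a $G$-orbit, it does not lie in $G$. \qed

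\textbf{Lemma 2.2.2.} \textit{Two balanced sets $A$ and $B$ lie in the same $G$-orbit if and only if $\pi(A)=\pi(B)$.}

\textbf{Proof.} By (1), $\pi$ is constant on $G$-orbits. Conversely, suppose that $\pi(A)=\pi(B)$. Put $\lambda_i=d_i(B)/d_i(A)$, so that $\lambda_1\cdots\lambda_m=1$. The two-element sets $\lambda_iA_i$ and $B_i$ have the same sum, so $B_i=\lambda_iA_i+\mu_i$ for some $\mu_i\in\F_4$. The map $(i,u)\mapsto(i,\lambda_iu+\mu_i)$ lies in $G$ and sends $A$ to $B$. \qed

\textbf{Lemma 2.2.3.} \textit{If $A\subset\Omega$ is not balanced, then $\Gamma A=GA$.}

\textbf{Proof.} We claim that the stabilizer $\Gamma_A$ is mapped onto $\Sym(\F_4^*)$ by $\rho$.

For each $i$, either $A_i$ or its complement in $\F_4$ has at least two elements, so some transposition of $\F_4$ preserves $A_i$. Let $\tau$ act on each block $\Delta_i$ by such a transposition. By the Fact, $\tau$ has exponent $\varepsilon=2$ in every block. Thus $\tau\in\Gamma_A$, and $\rho(\tau)$ is a transposition.

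Next, choose $j$ with $|A_j|\ne2$. Either $A_j$ or its complement has at least three elements, so some $3$-cycle of $\F_4$ preserves $A_j$. Let $\sigma$ act by this $3$-cycle on $\Delta_j$ and trivially elsewhere. Then $\sigma\in\Gamma_A$, with $\varepsilon=1$ and exactly one $\lambda_i$ different from $1$. Hence $\rho(\sigma)$ has order $3$, and the claim follows.

Now let $\gamma\in\Gamma$, and choose $\gamma'\in\Gamma_A$ with $\rho(\gamma')=\rho(\gamma)$. Then $\gamma\gamma'^{-1}\in G$, and $\gamma A=\gamma\gamma'^{-1}A\in GA$. \qed

\subsection{Completing the proof of Theorem 1}
\textbf{Theorem 2.3.1.} \textit{If $K$ is $3$-representable, then $G$ is $3$-representable.}

\textbf{Proof.} We use the elements of $\F_4^*$ as our three colors, and we let $\omega$ be one of them other than $1$. Choose $h:2^{[m]}\to\F_4^*$ with $S(h)=K$. Define $f:2^\Omega\to\F_4^*$ by the following chart, omitting the third row when $m=1$.
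\begin{center}
\begin{tabular}{|l|c|}
\hline
$A$ & $f(A)$\\ \hline\hline
$A$ is balanced & $\pi(A)$\\ \hline
$A=\bigcup_{i\in I}\Delta_i$ for some $I\subset[m]$ & $h(I)$\\ \hline
$|A|=2$ and $A$ lies inside a block & $\omega$\\ \hline
all other $A$ & $1$\\ \hline
\end{tabular}
\end{center}
No set belongs to two rows, since balanced sets have $2m$ elements and are never unions of blocks. Each row is $G$-invariant, as are $\pi$ and $h$, so $G\le S(f)$.

Conversely, let $g\in S(f)$. If $m\ge2$, then the two-element sets of color $\omega$ are exactly those lying inside a block. So $g$ permutes the blocks, which is also trivially true when $m=1$. By the second row, the permutation $\kappa$ that $g$ induces on $[m]$ lies in $S(h)=K$. After composing $g$ with the element $(i,u)\mapsto(\kappa^{-1}(i),u)$ of $G$, we may assume that $g$ fixes every block.

By the Fact, $g$ has the form $(i,u)\mapsto(i,\lambda_iu^{\varepsilon_i}+\mu_i)$, where the exponent may now depend on $i$. It maps balanced sets to balanced sets, so it preserves $\pi$. Every tuple in $(\F_4^*)^m$ equals $(d_1(A),\dots,d_m(A))$ for some balanced $A$. Hence
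$$\prod_{i=1}^m\lambda_i z_i^{\varepsilon_i}=\prod_{i=1}^m z_i\qquad\text{for all }z_1,\dots,z_m\in\F_4^*.$$
Taking every $z_i$ equal to $1$ gives $\lambda_1\cdots\lambda_m=1$. Taking $z_j=\omega$ and the other $z_i$ equal to $1$ then gives $\varepsilon_j=1$. Thus $g\in G$. \qed

Theorems 2.2.1 and 2.3.1 together prove Theorem 1.

\subsection{Counting exceptional groups: a proof of Theorem 2}
\textbf{Proof of Theorem 2.} For $i)$, write $n=4m$ and take $K=S_m$, the symmetry group of a constant function. Then $G(K)$ is transitive, and it is exceptional by Theorem 1.

For $ii)$, Frucht's theorem [5] says that every finite group is isomorphic to the automorphism group $K$ of a finite graph. The indicator function of the edge set shows that $K$ is $2$-representable. So $G(K)$ is exceptional, and its action on the blocks maps it onto $K$.

For $iii)$, let $n=4m$ with $m\ge2$, and put $r=\lfloor m/2\rfloor$. Choose disjoint pairs $P_1,\dots,P_r\subset[m]$, and let $\F_2^r$ act on $[m]$, with the $i$th coordinate exchanging the two points of $P_i$. This action is regular on the transversals of the pairs. Fix one transversal $T$. For a subspace $C\le\F_2^r$, give color $1$ to the sets $P_1\cup\dots\cup P_i$ for $1\le i\le r$, color $2$ to the transversals in the $C$-orbit of $T$, and color $3$ to all other subsets of $[m]$.

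This coloring is preserved by $C$. Conversely, any symmetry of it fixes each set of color $1$, since these sets have different sizes. The symmetry therefore fixes each pair and lies in $\F_2^r$. It sends $T$ to a set of color $2$, so it lies in $C$. Hence $C$ is $3$-representable, and $G(C)$ is exceptional.

There are at least $2^{\lfloor r^2/4\rfloor}$ subspaces $C$, and they give distinct groups $G(C)$. A conjugacy class of subgroups of $S_n$ has at most $n!$ members. Since $r\ge n/8-1/2$, the bound follows. \qed

\section{Groups of bounded width: a proof of Theorem 3}
\subsection{Preliminaries}
Let $G\le H\le\Sym(\Omega)$, with $|\Omega|=n$. We write $H_A$ for the setwise stabilizer of $A\subset\Omega$.

\textbf{Definition.} Let $t(A)$ be the number of $G$-orbits contained in the orbit $HA$. We say that $A$ is \textit{split} for the pair $(G,H)$ if $t(A)\ge2$, and \textit{unsplit} otherwise. For an integer $t\ge2$, a nonempty set $A$ is \textit{$t$-critical} if $t(A)\ge t$ and every subset of $\Omega$ of size $|A|-1$ is unsplit.

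The number $t(A)$ counts the double cosets $GhH_A$ in $H$, so it is also the number of orbits of $H_A$ on the coset space $G\backslash H$. In particular, $A$ is unsplit if and only if $H=GH_A$. If $G$ is orbit closed and no set is split, then $H=G$.

We will use two published results.

\textbf{Theorem} [2]. \textit{Every strictly decreasing chain of subgroups of $S_n$ has fewer than $3n/2$ steps.}

\textbf{Theorem} [9]. \textit{If $i\le l\le n-i$, then the inclusion matrix of the $i$-subsets against the $l$-subsets of $\Omega$ has rank $\binom ni$ over $\Q$.}

The first lemma is a standard consequence of the latter, going back to Livingstone and Wagner [11] and Siemons [14].

\textbf{Lemma 3.1.1.} \textit{If some set of size $i$ is split and $i\le l\le n-i$, then some set of size $l$ is split.}

\textbf{Proof.} The inclusion matrix defines an injective linear map $U$ from functions on $i$-sets to functions on $l$-sets, and $U$ commutes with $\Sym(\Omega)$. Let $\phi$ be the indicator function of the $G$-orbit of a split $i$-set. Then $\phi$ is $G$-invariant but not $H$-invariant, so the same is true of $U\phi$. Hence some $l$-set is split. \qed

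\textbf{Lemma 3.1.2.} \textit{If $A$ is $t$-critical and $x\in A$, then the orbit of $x$ under $H_{A-\{x\}}$ has at least $t$ points. In particular, $t\le n$.}

\textbf{Proof.} Put $B=A-\{x\}$. Since $B$ is unsplit, we have $H=GH_B$. So every $G$-orbit in $HA$ contains a set $hA=B\cup\{hx\}$ with $h\in H_B$. Different $G$-orbits require different points $hx$. \qed

Finally, note that if a group has width at most $d$, then so does the group induced by any of its subgroups on any invariant subset. To see this, intersect the given partitions with the new orbits.

\subsection{Constructing the coloring}
The main step is the following bound, which says that in a group of small width, a critical set with many classes must be sparse. We prove Theorem 3 from it now, and we prove the bound in Section 3.3.

\textbf{Lemma 3.2.1.} \textit{Let $d\ge2$. If $H$ has width at most $d$ and $A$ is $t$-critical for $(G,H)$, then}
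$$|A|\le\frac{5dn}{2t}-\frac d2.$$

\textbf{Proof of Theorem 3.} We color the $G$-orbits on $2^\Omega$ in two phases. Throughout, we keep a group $H\ge G$, initially $\Sym(\Omega)$, that preserves every $G$-orbit colored so far. A set that is split for $(G,H)$ therefore has an $H$-orbit that is entirely uncolored.

\textbf{Phase 1.} We skip this phase if $n\le10d$. Otherwise, let $I$ be the set of integers in $[n/4,3n/4]$. Since $n>20$, we have $4|I|\ge2n-4\ge3n/2$.

As long as some set of size at most $n/4$ is split, choose a pair $(l,c)\in I\times\{1,2,3,4\}$ that has not been used. By Lemma 3.1.1, there is a split set $A$ of size $l$. Give every member of $GA$ the color $c$, and replace $H$ by the subgroup of $H$ that preserves the family $GA$. This is a proper subgroup, and it contains $G$. By the theorem quoted from [2], there are fewer than $3n/2$ such steps, so we never run out of pairs.

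Let $H_0$ be the group $H$ at the end of this phase. If $n>10d$, then $H_0$ and $G$ have the same orbits on sets of size at most $n/4$, and in particular on points and on pairs. It follows that $H_0$ preserves every $G$-invariant partition of a $G$-orbit, so $H_0$ has width at most $d$.

\textbf{Phase 2.} Suppose that $H_i\le H_0$ has been defined and that some set is split for $(G,H_i)$. Let $A^{(i)}$ be a split set of minimum size, and put $t=t(A^{(i)})$. Then $A^{(i)}$ is $t$-critical.

We claim that $t\le10d$. If $n\le10d$, this follows from Lemma 3.1.2. Otherwise, $|A^{(i)}|>n/4$ and $H_i$ has width at most $d$. Lemma 3.2.1 then gives $n/4<5dn/(2t)$, which proves the claim.

Give the $t$ orbits of $G$ in $H_iA^{(i)}$ distinct colors from $\{5,\dots,10d+4\}$. Let $H_{i+1}$ be the subgroup of $H_i$ that preserves each of these orbits. Then $G\le H_{i+1}<H_i$, so the process stops at a group $H_s$ for which no set is split. As $G$ is orbit closed, $H_s=G$. Give color $5$ to every set that is still uncolored, and call the resulting coloring $f$.

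Clearly $G\le S(f)$. Conversely, let $g\in S(f)$. The orbit colored at the step $(l,c)$ of Phase 1 consists of all $l$-sets of color $c$, so $g$ preserves it. Hence $g\in H_0$. If $g\in H_i$ with $i<s$, then $g$ preserves $H_iA^{(i)}$. The $G$-orbits inside this family have distinct colors, so $g\in H_{i+1}$. By induction, $g\in H_s=G$. \qed

\subsection{Bounding critical sets}
We will pass from $\Omega$ to a subset $\Lambda$ by freezing $A$ outside $\Lambda$. The next lemma says when this is harmless.

\textbf{Lemma 3.3.1.} \textit{Let $A$ be $t$-critical for $(G,H)$, and let $\Lambda\subset\Omega$ meet $A$. Put $H'=H_\Lambda\cap H_{A-\Lambda}$ and $G'=G\cap H'$. Suppose that for every $B\subset\Lambda$ with $|B|=|A\cap\Lambda|-1$, the stabilizer of $(A-\Lambda)\cup B$ in $H$ preserves $\Lambda$. Then $A\cap\Lambda$ is $t$-critical for the pair of groups induced by $G'$ and $H'$ on $\Lambda$.}

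\textbf{Proof.} Let $B$ be as in the statement. By hypothesis, the stabilizer of $(A-\Lambda)\cup B$ in $H$ equals $H'_B$. The set $(A-\Lambda)\cup B$ has size $|A|-1$, so it is unsplit, and $H'_B$ is transitive on $G\backslash H$.

In particular, $H'$ is transitive on $G\backslash H$, and we may identify this $H'$-set with $G'\backslash H'$. Since $H'_B$ is transitive on it, $B$ is unsplit for $(G',H')$. On the other hand, $H'_{A\cap\Lambda}$ is a subgroup of $H_A$, so it has at least $t$ orbits on $G\backslash H$. Thus the $H'$-orbit of $A\cap\Lambda$ contains at least $t$ orbits of $G'$. \qed

\textbf{Proof of Lemma 3.2.1.} Put $\alpha=5d/(2t)$. We prove that $|A|\le\alpha n-d/2$ by induction on $n$. By Lemma 3.1.2 we have $n\ge t\ge2$, so there is nothing to prove when $n=1$.

Suppose first that $H$ is intransitive. Lemma 3.3.1 applies to every orbit $\Lambda$ of $H$ that meets $A$, so $|A\cap\Lambda|\le\alpha|\Lambda|-d/2$ by induction. There is at least one such orbit, and adding these inequalities gives the result.

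Now suppose that $H$ is transitive. Then $H$ preserves a partition of $\Omega$ into $e$ parts of equal size $b$, where $2\le e\le d$. Define the \textit{load} of a part to be the number of points of $A$ that it contains. Let $M\ge1$ be the largest load, and let $a\ge0$ be the least integer such that each of $a,a+1,\dots,M$ is the load of some part.

\textbf{Case 1.} $a\ge1$. Then no part has load $a-1$. Let $\Lambda$ be a part of load $a$. If $B\subset\Lambda$ has size $a-1$, then $\Lambda$ is the only part meeting $(A-\Lambda)\cup B$ in exactly $a-1$ points. The stabilizer of this set therefore preserves $\Lambda$. By Lemma 3.3.1 and induction, $a\le\alpha b-d/2$.

Since the loads from $a$ to $M$ all occur, the $i$th smallest load is at most $a+i-1$. Hence
$$|A|\le ea+\frac{e(e-1)}2\le\alpha n-\frac{ed}2+\frac{d(e-1)}2=\alpha n-\frac d2.$$

\textbf{Case 2.} $a=0$. Then $M\le e-1$. Let $m_r$ be the number of parts of load $r$. For $1\le r\le M$, choose $x\in A$ in a part of load $r$. Exactly $m_{r-1}+1$ parts meet $A-\{x\}$ in $r-1$ points, and their union contains the orbit of $x$ under $H_{A-\{x\}}$. Lemma 3.1.2 gives
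$$t\le(m_{r-1}+1)\,b.$$
Summing over $r$, and using $m_0+\dots+m_{M-1}\le e$, we obtain $Mt\le(e+M)b\le2n$. Therefore $|A|\le eM\le2dn/t$. Finally, $t\le n$ implies that $d/2\le dn/(2t)$, so
$$|A|\le\frac{2dn}t+\frac{dn}{2t}-\frac d2=\alpha n-\frac d2.$$
This completes the proof of Lemma 3.2.1, and with it the proof of Theorem 3. \qed

\section{Open questions}
Theorem 1 shows that a third value is needed infinitely often. We know of no group that needs a fourth.

\textbf{Conjecture 4.1.} Every orbit closed group is $3$-representable.

Even the following weaker statement remains open.

\textbf{Conjecture 4.2.} There is a constant $k$ such that every orbit closed group is $k$-representable.

By Theorem 3, a sequence of counterexamples to Conjecture 4.2 would have unbounded width. Conversely, the conjecture would follow from the argument of Section 3.2 if there were an absolute bound on $t$ for $t$-critical sets of size greater than $n/4$.

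Finally, our examples rely on the action of $S_4$ on the three perfect matchings of four points, and their degrees are all multiples of $4$.

\textbf{Question 4.3.} Is there an orbit closed group that is not $2$-representable and whose degree is not divisible by $4$?

\end{document}
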